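# Symplectic invariance of canonical nefness for Kähler threefolds, without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan, in the projective case, and Lin, in general, proved that nefness of the canonical bundle of a compact Kähler threefold is a symplectic deformation invariant. We give a short proof that treats both cases at once. It uses neither a cone theorem for threefolds nor a classification of extremal rays or of families of rational curves. These are replaced by one inequality on a surface, applied twice.

## 1. Introduction

A *curve* is compact, reduced and irreducible. Let $(X,\omega)$ be a compact Kähler threefold and put $K=K_X$. A curve $C$ is *negative* if $K\cdot C<0$, and $K$ is *algebraically nef* if there is no negative curve. Two Kähler manifolds $(X,\omega)$ and $(Y,\omega')$ are *symplectically equivalent* if there is a diffeomorphism $\phi:X\to Y$ such that $\phi^*\omega'$ is joined to $\omega$ by a path of symplectic forms.

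**Theorem 1** (Ruan [R1], Lin [Lin, Theorem 1.1]). *Let $X$ and $Y$ be symplectically equivalent compact Kähler threefolds. Then $K_X$ is algebraically nef if and only if $K_Y$ is.*

Uniruled manifolds are covered by a theorem of Kollár and Ruan. For the others we prove the following statement about genus zero Gromov–Witten invariants.

**Theorem 2.** *Let $(X,\omega)$ be a non-uniruled compact Kähler threefold containing a negative curve. Then there is a class $A\in H_2(X,\mathbb Z)$ such that either*

$$K\cdot A=-1\ \text{ and }\ \langle\omega^2\rangle_A\neq0,\qquad\text{or}\qquad K\cdot A=-2\ \text{ and }\ \langle\omega^2,\omega^2\rangle_A\neq0 .$$

### Previous work

Ruan's proof goes through Mori's classification of extremal rays of projective threefolds [Mo]. Lin quotes Ruan for the projective case. For non-projective $X$ he combines the Kähler cone theorem of Höring–Peternell [HP] with the Campana–Peternell classification of non-splitting families of rational curves [CP]. This leaves seven cases. The last involves non-normal surfaces and requires either abundance or a separate argument with the Albanese map.

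I know of no other proof of Theorem 1. Wu [Wu] recently revisited the projective computations, again using Mori's list, and left the quadric cone case conditional. Li–Liu–Rao [LLR] prove invariance of canonical nefness in every dimension, but for fibres of a smooth Kähler morphism rather than under symplectic equivalence.

### What is new

The contribution is the proof, whose main step is Lemma 4. One inequality, derived from the cone theorem for *surfaces*, both produces a negative rational curve and bounds its deformations. Only two cases remain. Either the moduli space has the expected dimension one, or it is the space of lines in a plane.

The proof needs no threefold cone or contraction theorem, neither of the two classifications, and not Ruan's projective theorem. The Albanese and abundance arguments also disappear. The only deep geometric input is §2.1. It is already an input to the cone theorem used by Lin, so no new machinery replaces what is removed.

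Several ideas are borrowed. Lemma 3 follows the use of Zariski decomposition and adjunction in [HP]. Counting curves of minimal degree is the method of Kollár and Ruan, and the obstruction bundle at the end of the proof was first computed in [R1].

## 2. Standard tools

### 2.1. The canonical class

If a compact Kähler threefold $X$ is not uniruled, then $K$ is pseudoeffective [BDPP, Br]. It therefore has a divisorial Zariski decomposition [Bo, §§2–3]

$$K=P+\sum_{i=1}^r\lambda_iS_i,\qquad \lambda_i>0. \tag{1}$$

Here the $S_i$ are prime divisors. For each $\varepsilon>0$, the class $P$ contains a current $\ge-\varepsilon\omega$ with analytic singularities in codimension at least two. Restricting these currents to curves, for $\varepsilon=1/n$, shows that *$P\cdot C\ge0$ for all but countably many curves $C$.*

### 2.2. Deformations of curves

Consider a curve $C$ of geometric genus $g$ in a complex $n$-fold. Its normalization map deforms, with varying source and modulo isomorphism, in a family of dimension at least $-K\cdot C+(n-3)(1-g)$ [K1, §II.1]. Nearby maps remain birational onto their images. Taking $n=3$, we see that *the homology class of a negative curve contains uncountably many curves.*

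On a smooth projective variety $Z$, every nonconstant map $f:\mathbb P^1\to Z$ through a very general point is *free*, meaning that $f^*T_Z$ is globally generated [K1, II.3.11].

### 2.3. Surfaces

**Adjunction** (see [Mo, (3.34.1)], [HP, §4]). Let $S\subset X$ be a prime divisor and let $\nu:Z\to S$ be the minimal resolution of its normalization. Then $Z$ is Kähler, $K_Z$ is nonnegative on curves contracted by $\nu$, and

$$K_Z=\nu^*(K+S)-E,$$

where $E$ is an effective divisor lying over $\operatorname{Sing}S$. The pushforward of $E$ to the normalization is the conductor divisor, so $E=0$ implies that $S$ is normal.

**Kodaira's criterion.** A compact Kähler surface $Z$ with $H^0(Z,K_Z)=0$ is projective.

**Cone theorem for surfaces** [KM, Theorems 1.24 and 1.28]. For a smooth projective surface $Z$, put

$$c(Z)=3\ \text{ if } Z\cong\mathbb P^2,\qquad c(Z)=2\ \text{ otherwise.}$$

Every curve on $Z$ is numerically equivalent to a finite sum $R+\sum b_j\ell_j$. Here $R\in\overline{NE}(Z)$ satisfies $K_Z\cdot R\ge0$, the $b_j$ are positive real numbers, and the $\ell_j$ are rational curves with $0<-K_Z\cdot\ell_j\le c(Z)$.

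### 2.4. Gromov–Witten invariants

Symplectic equivalence preserves the canonical class and the genus zero invariants $\langle\gamma_1,\dots,\gamma_n\rangle_A$. If such an invariant is nonzero and $A\ne0$, then $A$ is a sum of classes of rational curves [MS].

A uniruled compact Kähler manifold has a nonzero invariant in some class $A$ with $K\cdot A<0$. This is the theorem of Kollár and Ruan [K2, R2]; see [Vo, Introduction] for the Kähler formulation.

Call the class $A$ of a rational curve *unsplit* if it is not a sum of two or more classes of rational curves, repetitions allowed. Every unmarked genus zero stable map in such a class is the normalization of a rational curve. These curves are therefore the points of a compact complex space $M$, which carries a universal $\mathbb P^1$-bundle $\pi:U\to M$ with evaluation map $e:U\to X$.

On a threefold, every component of $M$ has dimension at least $d=-K\cdot A$. With $d$ insertions,

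$$\langle\omega^2,\dots,\omega^2\rangle_A=\int_{[M]^{\rm vir}}(\pi_*e^*\omega^2)^d .$$

We use two standard descriptions of the virtual class.

**(a)** If all irreducible components $M_i$ have dimension $d$, then $[M]^{\rm vir}=\sum\mu_i[M_i]$ with all $\mu_i>0$.

This holds whether or not $M$ is reduced. Indeed, $M$ is locally the zero set of a *holomorphic* Kuranishi map from an open subset of $\mathbb C^{d+s}$ to $\mathbb C^s$. The number $\mu_i$ is the local degree of this map on a slice transverse to $M_i$ at a general point, and a holomorphic map has positive degree at an isolated zero. See [Si, §2] and [Fu, Proposition 14.1].

**(b)** If $M$ is smooth, then $[M]^{\rm vir}$ is Poincaré dual to the Euler class of the obstruction bundle $R^1\pi_*e^*T_X$ [MS, §7.2].

## 3. The proof

Until the proof of Theorem 1, assume that $X$ is not uniruled and contains a negative curve.

**Lemma 3.** *Let $B$ be the class of a negative curve. There is a prime divisor $S$ with $S\cdot B<0$, which therefore contains every curve of class $B$. The surface $Z$ associated with $S$ in §2.3 is projective. Infinitely many curves of class $B$ are not contained in $\operatorname{Sing}S$, and the strict transform $\Gamma\subset Z$ of any such curve satisfies*

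$$-K_Z\cdot\Gamma=-K\cdot B-S\cdot B+E\cdot\Gamma\ \ge\ -K\cdot B+1. \tag{2}$$

*Proof.* The class $B$ contains uncountably many curves, so $P\cdot B\ge0$. By (1), some $S=S_i$ has $S\cdot B<0$.

Only finitely many curves lie in $\operatorname{Sing}S$. For every other curve of class $B$ we have $\Gamma\not\subset\operatorname{Supp}E$, so adjunction gives (2). Thus $K_Z$ is negative on infinitely many curves. Hence $H^0(Z,K_Z)=0$, and $Z$ is projective. ∎

**Lemma 4.** *There is an unsplit class $A$ with $K\cdot A<0$ such that, in the notation of Lemma 3 for $B=A$, every $\Gamma$ satisfies*

$$-K_Z\cdot\Gamma\le c(Z).$$

*Proof.* The integral of any fixed 2-form over a curve is bounded by a constant times the area of the curve. Consequently the ratio $(-K\cdot C)/(\omega\cdot C)$ is bounded, and curves of bounded area represent only finitely many homology classes.

Rescale $\omega$ so that the supremum of this ratio over all curves is $1$. Choose $\delta>0$ such that $\omega\cdot C\ge3\delta$ for every curve $C$, and put

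$$\beta=K+(1+\delta)\omega .$$

Then $\beta\cdot C\ge\delta\,\omega\cdot C>0$ for every curve $C$, and

$$\inf_{C\text{ negative}}\ \frac{\beta\cdot C}{-K\cdot C}=\delta. \tag{3}$$

Let $B$ be the class of any negative curve, and take $Z$ and $\Gamma$ as in Lemma 3. Write $\Gamma\equiv R+\sum b_j\ell_j$ by the cone theorem for $Z$. Then

$$0<-K_Z\cdot\Gamma\le c(Z)\sum b_j ,$$

so the sum is nonempty. No $\ell_j$ is contracted by $\nu$, because $K_Z\cdot\ell_j<0$. Hence each $\nu(\ell_j)$ is a rational curve in $X$.

In particular, $X$ contains rational curves. By the finiteness noted above, $\beta$ attains a minimum $m>0$ on the set of *all* rational curves in $X$. Let $A$ be a class attaining it. Then $A$ is unsplit. Since $\nu^*\beta\cdot R\ge0$ and $\nu^*\beta\cdot\ell_j\ge m$, we obtain, for every $B$ and $\Gamma$ as above,

$$\beta\cdot B=\nu^*\beta\cdot\Gamma\ \ge\ m\sum b_j\ \ge\ m\,\frac{-K_Z\cdot\Gamma}{c(Z)}. \tag{4}$$

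We use (4) twice. First, together with (2) it gives $\beta\cdot B\ge\frac m3(-K\cdot B)$ for every class $B$ of a negative curve. By (3), $m\le3\delta$. Therefore

$$K\cdot A=m-(1+\delta)\,\omega\cdot A\le3\delta-3\delta(1+\delta)<0 .$$

Second, we may now take $B=A$ in (4). The left side is then $m$, so $-K_Z\cdot\Gamma\le c(Z)$. ∎

### Proof of Theorem 2

Take $A,S,Z$ from Lemma 4, and let $M,U,\pi,e$ be as in §2.4. Both $d=-K\cdot A$ and $k=-S\cdot A$ are positive integers. For every curve of class $A$ not contained in $\operatorname{Sing}S$, the two lemmas give

$$2\le d+k+E\cdot\Gamma=-K_Z\cdot\Gamma\le c(Z),\qquad E\cdot\Gamma\ge0. \tag{5}$$

**Case 1: $Z\not\cong\mathbb P^2$.** Here (5) forces $d=1$ and $-K_Z\cdot\Gamma=2$.

Let $z\in Z$ be very general. A rational curve of class $A$ through $\nu(z)$ lifts to a free map $f:\mathbb P^1\to Z$ with $f(0)=z$ and $\deg f^*T_Z=2$. Thus $h^0(f^*T_Z(-1))=2$, which is the dimension of the group of reparametrizations fixing $0$. So the curve cannot move while passing through $z$. The fibre $e^{-1}(\nu(z))$ is therefore countable, and hence zero-dimensional.

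Each component $M_i$ of $M$ has dimension at least $1$, so $U_i=\pi^{-1}(M_i)$ maps onto $S$. This map has a zero-dimensional fibre, so $\dim U_i=2$ and $\dim M_i=1=d$. By §2.4(a),

$$\langle\omega^2\rangle_A=\sum_i\mu_i\,\deg(U_i\to S)\int_S\omega^2>0 .$$

**Case 2: $Z\cong\mathbb P^2$.** Here (5) says that $\Gamma$ is a line and that $d+k+\deg E=3$. In particular, $\nu^*K=\mathcal O(-d)$ and $\nu^*\mathcal O_X(S)=\mathcal O(-k)$. Riemann–Roch on $X$ gives

$$dk=K\cdot S^2=2\big(2\chi(\mathcal O_X)-\chi(\mathcal O_X(S))-\chi(\mathcal O_X(-S))\big),$$

so $dk$ is even. Hence $\{d,k\}=\{1,2\}$ and $E=0$. Thus $S$ is normal. A birational morphism from $\mathbb P^2$ contracts no curve, so $S\cong\mathbb P^2$, with normal bundle $\mathcal O(-k)$.

All curves of class $A$ lie in $S$, so they are exactly the lines of $S$. Consider the sequence

$$0\to T_S\to T_X|_S\to\mathcal O(-k)\to0 .$$

On a line, $\mathcal O(-k)$ has no sections and $T_S$ has no $H^1$. The first fact shows that a line has the same first-order deformations in $X$ as in $S$. So $M$ is smooth and is the dual plane. The second identifies the obstruction bundle with $R^1\pi_*e^*\mathcal O(-k)$.

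Let $h$ be the hyperplane class of $M$ and put $a=\omega\cdot A>0$. Then $\omega^2|_S$ is $a^2$ times the class of a point, so $\pi_*e^*\omega^2=a^2h$. We apply §2.4(b).

- If $(d,k)=(2,1)$, the obstruction bundle is zero, and $\langle\omega^2,\omega^2\rangle_A=a^4\ne0$.
- If $(d,k)=(1,2)$, use that $U\subset S\times M$ is a divisor of bidegree $(1,1)$. This gives $K_{U/M}=e^*\mathcal O(-2)\otimes\pi^*\mathcal O_M(1)$. Since $R^1\pi_*K_{U/M}=\mathcal O_M$, the obstruction bundle is $\mathcal O_M(-1)$. Hence $\langle\omega^2\rangle_A=-a^2\ne0$. ∎

### Proof of Theorem 1

Let $\phi:X\to Y$ be a symplectic equivalence, and suppose that $X$ contains a negative curve. Then $X$ has a nonzero genus zero invariant in a class $A$ with $K_X\cdot A<0$. This follows from the Kollár–Ruan theorem if $X$ is uniruled, and from Theorem 2 otherwise.

The corresponding invariant of $Y$ is nonzero, so $\phi_*A$ is a sum of classes of rational curves in $Y$. Since $K_Y\cdot\phi_*A=K_X\cdot A<0$, one of these curves is negative. Exchanging $X$ and $Y$ gives the converse. ∎

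## 4. Remarks

1. Case 1 does not require knowing the singularities of $S$ or whether the curves are obstructed, which is why no classification is needed. For example, it covers the rulings of a quadric cone, whose moduli space is not reduced. Only the sign of the multiplicities $\mu_i$ matters.

2. As observed in [Lin], Theorem 1 also holds for nefness in the analytic sense. If $K$ is algebraically nef, then $X$ is not uniruled, so $K$ is pseudoeffective. On a compact Kähler threefold, a pseudoeffective and algebraically nef canonical class lies in the closure of the Kähler cone [HP, Corollary 4.2]. The two notions therefore agree for $K$.
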